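\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref,enumitem}
\usepackage[text={6.5in,9.0in},centering,letterpaper]{geometry}
\setlist[enumerate,1]{font=\upshape,itemsep=.5ex}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\calc{\mathcal{C}}
\def\cale{\mathcal{E}}
\def\calh{\mathcal{H}}
\def\calk{\mathcal{K}}
\def\calq{\mathcal{Q}}
\def\p{\mathfrak{p}}
\def\s{\mathfrak{s}}
\def\cs{\mathbin{\#}}
\def\co{\colon\thinspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Branched covers and equivariant rational homology balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a subgroup $\Z^\infty\oplus(\Z_2)^\infty$ of the smooth knot concordance group in which every class is represented by a topologically slice knot $K$ with the following property. For every $q>0$, the $q$--fold cyclic branched cover of $K$ bounds a rational homology ball over which the deck group action extends and in which the lift of $K$ bounds a disk. A second such subgroup injects into the topological concordance group. This answers both parts of a question of Aceto, Meier, A.~Miller, M.~Miller, Park, and Stipsicz.
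\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $M_q(K)$ for the $q$--fold cyclic cover of $S^3$ branched over a knot $K$. As $q$ runs through the set $\calq$ of prime powers, these manifolds define a homomorphism
\[
\varphi\co\calc\to\prod_{q\in\calq}\Theta^3_\Q
\]
from the smooth concordance group to a product of rational homology cobordism groups.

Let $K^r$ be the reverse of $K$ and $-K$ its reversed mirror image. Every knot $K\cs -K^r$ lies in $\ker\varphi$. Kirk and Livingston \cite{KirkL} showed that $8_{17}\cs-8_{17}^r$ has order two, and Kim and Livingston \cite{KimL} found a subgroup $\Z^\infty\subset\ker\varphi$ consisting of topologically slice knots. Aceto, Meier, A.~Miller, M.~Miller, Park, and Stipsicz \cite{AMMMPS} found a subgroup $(\Z_2)^5$. Livingston \cite{Liv} then constructed a subgroup $(\Z_2)^\infty$ represented by knots all of whose cyclic branched covers bound rational homology balls. His knots are detected by twisted Alexander polynomials, so they are not topologically slice.

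A slice disk provides more than a rational homology ball bounded by $M_q(K)$. The deck transformation extends over that ball, and the lift of $K$ bounds a disk in it. Question 1.4 of \cite{AMMMPS} asks, for each of these two conditions, whether a non-slice knot can satisfy it for all $q\in\calq$. It is observed there that the known examples of order two satisfy both when $q$ is odd. We will obtain both conditions, for all $q$, from a single disk. Consider the following property of a knot $K$.

\begin{itemize}
\item[$(*)$] $K$ bounds a smooth disk $D$ in a smooth $\Z[\frac12]$--homology ball $Z$, there is a homomorphism $H_1(Z\setminus D)\to\Z$ sending the meridian to $1$, and for every $q>0$ the associated $q$--fold cyclic cover of $Z$ branched over $D$ is a rational homology ball.
\end{itemize}

Property $(*)$ is preserved by connected sum, mirroring, and reversal. The classes represented by such knots therefore form a subgroup $\cale\subset\ker\varphi$.

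\subsection{Main result.}

\begin{theorem}\label{thm:main}
The group $\calc$ contains a subgroup isomorphic to $\Z^\infty\oplus(\Z_2)^\infty$, each element of which is represented by a knot that satisfies $(*)$, is topologically slice, and has the form $K\cs-K^r$.
\end{theorem}

\begin{theorem}\label{thm:top}
The group $\cale$ also contains a subgroup isomorphic to $\Z^\infty\oplus(\Z_2)^\infty$ that injects into the topological concordance group. Each of its elements is represented by a knot satisfying $(*)$.
\end{theorem}

Either theorem answers both parts of the question of \cite{AMMMPS} and strengthens the main theorem of \cite{Liv}. Hedden, Kim, and Livingston \cite{HKL} showed that the group of topologically slice knots contains $(\Z_2)^\infty$. Our proof of Theorem~\ref{thm:main} gives such a subgroup in which no nonzero class is fixed by reversal.

If $q$ is a power of an odd prime $p$, the equivariant fillings we construct are $\Z_p$--homology balls, just as for a slice knot. If $q$ is a power of $2$, the covers in Theorem~\ref{thm:main} also bound $\Z_2$--homology balls, but we do not make those equivariant. In particular, we do not settle whether a non-slice knot can be slice in a $\Z_2$--homology ball; see \cite{Lev}.

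Several ingredients are borrowed. The balls $Z$ are assembled from those of Kawauchi \cite{Kaw}. The topological obstruction is that of Cochran, Orr, and Teichner \cite{COT}, used together with the Cheeger--Gromov bound as in \cite{CT} and with the Blanchfield form methods of \cite{CHL}. Amphichiral infections were used to produce two-torsion in \cite{CHL2,HKL}. The strategy of treating one metabolizer by signatures and another by $d$--invariants is due to Cochran, Harvey, and Horn \cite{CHH} and to Cha and Kim \cite{CK}, whose $d$--invariant computation we quote. The main new step is Proposition~\ref{prop:key}. It shows that certain commutators, which bound disks in the complement of $D\subset Z$, must survive in a solvable quotient of the group of an actual slice disk.

\subsection{The knots.}\label{sec:knots}
Let $X(K)$ denote the exterior of $K$ and $Y(K)$ its zero surgery. \emph{Infection} along an unknot $c$ by a knot $J$ replaces a neighborhood of $c$ with $X(J)$, so that the meridian and longitude of $J$ become the longitude and meridian of $c$. All our infection curves have linking number zero with the knot. Such infections do not change the Alexander module or the Blanchfield form.

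Let $T$ be the figure-eight knot, with $\Delta_T=t^2-3t+1$. There is an involution $\tau$ of $S^3$, with two fixed points, that preserves $T$ and reverses the orientations of both $S^3$ and $T$. Let $\eta$ be the crossing circle of an unknotting crossing change of $T$. It generates the Alexander module, and it bounds a disk that can be shrunk into a neighborhood of an arc with ends on $T$. By general position, this disk lies in a ball $B$ with $B\cap\tau B=\emptyset$.

Let $R=9_{46}$, and let $\alpha$ and $\beta$ be the meridians of the two bands of its standard Seifert surface. These are the curves $\alpha_D$ and $\alpha_J$ of \cite{CK}, and $(t-2)\beta=0$ in the integral Alexander module. Let $Q$ be the result of infecting $R$ along $\alpha$ by the positive untwisted Whitehead double of the right-handed trefoil. Cutting the band encircled by $\alpha$ shows that $Q$ is smoothly slice. Tie $Q$ into $T$ inside a small ball $B_Q\subset B$ that misses the disk bounded by $\eta$, with $\beta\subset B_Q$. Make the corresponding change in $\tau B_Q$. The result is a $\tau$--invariant knot $T^+=T\cs Q\cs-Q$.

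Let $\nu\subset B_Q$ be either $\beta$ or a small meridian of $T^+$. Choose a ball $B'\subset B$ by thickening the union of a spanning disk for $\nu$ and an arc from $\nu$ to $\eta$. In $B'$ we see a bundle of parallel strands of $T^+$ encircled by $\nu$, and one strand of $\eta$ parallel to them. Let $\gamma\subset B'$ be the curve that forms the Borromean pattern with this bundle and this strand. It has two properties.
\begin{enumerate}[label=(\alph*)]
\item In $B'$, the curve $\gamma$ bounds a disk missing $T^+$, and also a disk missing $\eta$. In particular, $\eta\cup\gamma$ is an unlink in $B$.
\item In $B'\setminus(T^+\cup\eta)$, the curve $\gamma$ is a band sum of two oppositely oriented parallel copies of $\nu$, and it is homotopic to the commutator of $\nu$ with a meridian of $\eta$.
\end{enumerate}

Let $p_j$ be the $j$th prime, and let $J_j$ be the genus one two-bridge knot with Conway notation $C(2p_j,2p_j)$. Its Alexander polynomial is
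\[
\Delta_j(z)=p_j^2z^2-(2p_j^2+1)z+p_j^2 .
\]
Infecting along $\eta$ by $J_j$, and equivariantly along $\tau\eta$ by its mirror image, turns $T$ into a knot $V_j$ and $T^+$ into $V_j\cs Q\cs-Q$. Add one more copy of $V_j$, away from $B\cup\tau B$, to form
\[
S_j=V_j\cs Q\cs-Q\cs V_j .
\]
Let $c_j$ be the crossing number of $S_j$, and let $I_j$ be the connected sum of $n_j=2^{j+1}10^8c_j$ right-handed trefoils. Infect $S_j$ along $\gamma$ by $I_j$. If $j$ is even, also infect it equivariantly along $\tau\gamma$ by the mirror image of $I_j$. Call the result $K_j$ if $\nu=\beta$ and $K_j'$ if $\nu$ is a meridian. Finally, set
\[
L_j=K_j\cs-K_j^r .
\]

The $L_j$ generate the subgroup in Theorem~\ref{thm:main}, and the $K_j'$ generate the one in Theorem~\ref{thm:top}. Even indices give the summands $\Z_2$ and odd indices give the summands $\Z$.

Sections~\ref{sec:easy} and~\ref{sec:balls} establish the geometric properties of these knots. Section~\ref{sec:review} collects the obstructions we use, Section~\ref{sec:key} proves the result on commutators, and Section~\ref{sec:main} proves independence. An arithmetic lemma is postponed to Appendix~\ref{app}.

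\section{Proof: $L_j$ is topologically slice, and $2L_j=0$ for even $j$}\label{sec:easy}

The involution $\tau$ extends over equivariant infections, so $V_j=-V_j$. For even $j$, each of $K_j$ and $K_j'$ is the connected sum of a $\tau$--invariant knot with $V_j$. Hence $2K_j=2K_j'=2L_j=0\in\calc$.

Now let $j$ be arbitrary and $\nu=\beta$. Cutting the band encircled by $\beta$ shows that $R\cup\beta$ is a slice link. Whitehead doubles are topologically slice \cite{FQ}, so $Q\cup\beta$ is a topologically slice link. Since $V_j\cs V_j$ is slice, $S_j\cup\beta\cup\tau\beta$ is topologically slice as well. By (b), taking parallel disks and adding bands gives disjoint locally flat disks in $B^4$ for $S_j\cup\gamma\cup\tau\gamma$.

Remove a neighborhood $D^2\times D^2$ of the disk bounded by $\gamma$. In its place attach a $4$--ball, identifying $D^2\times S^1$ with a zero-framed neighborhood of $I_j$ in the boundary of that ball. If $j$ is even, do the same for $\tau\gamma$. On the boundary this performs the infections that define $K_j$. The new $4$--manifold is simply connected and acyclic, so it is homeomorphic to $B^4$ \cite{FQ}. It still contains the disk that was bounded by $S_j$. Thus $K_j$ and $L_j$ are topologically slice.

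\section{Proof: $L_j$ and $K_j'$ satisfy $(*)$}\label{sec:balls}

\begin{lemma}\label{lem:cobordism}
Suppose that $K$ is obtained from $K^0$ by infection along an unlink whose components have linking number zero with $K^0$. Suppose that each infecting knot is smoothly slice in a $\Z[\frac12]$--homology ball. Then $K^0$ and $K$ cobound an annulus in a $\Z[\frac12]$--homology cobordism from $S^3$ to $S^3$, and the complement of the annulus carries a class in $H^1(\,\cdot\,;\Z)$ equal to $1$ on the meridian. For every $q$, the associated branched cover is a $\Z[\frac12]$--homology cobordism from $M_q(K^0)$ to $M_q(K)$. These cobordisms are products away from the infection curves.
\end{lemma}

\begin{proof}
Let $c$ be an infection curve and $J$ the corresponding knot. There is an annulus from the unknot $O$ to $J$ in a $\Z[\frac12]$--homology $S^3\times[0,1]$. Its exterior $E$ is a $\Z[\frac12]$--homology cobordism from $X(O)$ to $X(J)$, and along its side boundary it is a product that matches meridians and longitudes.

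Identify a neighborhood of $c$ with $X(O)$. In $(S^3,K^0)\times[0,1]$, replace $X(O)\times[0,1]$ by $E$, and do this for each $c$. Linking number with $K^0$ vanishes on the boundary of the neighborhood of $c$, so it extends by zero over $E$. The $q$--fold branched cover is then obtained from $M_q(K^0)\times[0,1]$ by making the same replacement at each of the $q$ lifts of $c$. The homological claims follow from the Mayer--Vietoris sequence.
\end{proof}

Each $J_j$ is strongly negative amphichiral. By Kawauchi's theorem, it and its mirror image are therefore slice in $\Z[\frac12]$--homology balls; see \cite{Kaw} and \cite[Section 1 and Lemma 2.3]{AMMMPS}.

Omit from the construction of $K_j$ or $K_j'$ all infections by $J_j$ and its mirror image. By (a), the infections along $\gamma$ and $\tau\gamma$ then have no effect, and we are left with
\[
K^0=(T\cs Q)\cs-(T\cs Q).
\]
The $q$--fold cover of $B^4$ branched over the standard slice disk for $K^0$ is the product of an interval with a punctured copy of $M_q(T\cs Q)$. No root of $\Delta_T(t)(t-2)(2t-1)$ is a root of unity, so this is a rational homology ball for every $q$. It is a $\Z_p$--homology ball if $q$ is a power of $p$. Attaching the cobordism of Lemma~\ref{lem:cobordism} proves $(*)$ for $K_j$ and $K_j'$, and hence for all the knots we consider. It also proves the remark about odd primes in the introduction.

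\section{Review of $\rho$--invariants, Blanchfield forms, and $d$--invariants}\label{sec:review}

A group is \emph{PTFA} if it has a finite series of normal subgroups with torsion-free abelian quotients. Given $\psi\co\pi_1Y(K)\to\Pi$ with $\Pi$ PTFA, let $\rho(Y(K),\psi)$ be the von Neumann $\rho$--invariant. Let $\rho_0(I)$ be the average of the signature function of a knot $I$. Thus $\rho_0(I_j)=-\frac43n_j$. We use three facts.

\begin{enumerate}[label=($\rho$\arabic*)]
\item If $\psi$ extends over the exterior of a locally flat slice disk, then $\rho(Y(K),\psi)=0$ \cite[Theorem 4.2]{COT}.
\item For every $\psi$, $|\rho(Y(K),\psi)|$ is at most $10^8$ times the crossing number of $K$ \cite[Theorem 1.9]{Cha}.
\item Suppose $K$ is obtained from $S$ by infection along an unlink, and $\psi$ kills the longitude of each infecting knot. Then $\psi$ induces a homomorphism $\psi_0$ on $\pi_1Y(S)$. The difference $\rho(Y(K),\psi)-\rho(Y(S),\psi_0)$ is the sum of $\rho_0(I)$ over the infecting knots $I$ whose meridians are not killed by $\psi$ \cite[Lemma 2.3]{CHL}.
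\end{enumerate}

Let $W$ be the exterior of a locally flat slice disk, and let $\pi\co\pi_1W\to\Gamma$ be a homomorphism to a PTFA group that is nontrivial on the meridian. Let $\calk$ be the skew field of fractions of $\Q\Gamma$. Since $W$ is a homology circle, $H_*(W;\calk)=0$ by \cite[Proposition 2.10]{COT}. The next lemma is a special case of results in \cite[Section 6]{CHL}. We include the short proof.

\begin{lemma}\label{lem:blanchfield}
Let $X(J)\subset\partial W$ be the exterior of a knot with irreducible Alexander polynomial $\Delta_J$. Suppose that $\pi$ maps its group into an abelian subgroup $A\subset\Gamma$, sending the meridian to $z\ne1$. Let $x$ be a nonzero element of the rational Alexander module of $J$. If $r\in\Q[A]$ annihilates the image of $x$ in $H_1(W;\Q\Gamma)$, then $\Delta_J(z)$ divides $r\bar r$ in $\Q[A]$.
\end{lemma}

\begin{proof}
Both $W$ and $X(J)$ are $\calk$--acyclic. So for both, the Bockstein $\partial\co H_2(\,\cdot\,;\calk/\Q\Gamma)\to H_1(\,\cdot\,;\Q\Gamma)$ is an isomorphism. Put $u=rx\in H_1(X(J);\Q\Gamma)$, and consider the intersection number $\partial^{-1}u\cdot u\in\calk/\Q\Gamma$. The class $\partial^{-1}u$ dies in $W$, and $u$ is the boundary of a class in $H_2(W,\partial W;\Q\Gamma)$. The intersection number therefore vanishes.

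On the other hand, the coefficient system on $X(J)$ factors through $\Z$. So this number equals $r\bar r\,h(z)/\Delta_J(z)$, where $h/\Delta_J$ is the classical Blanchfield pairing of $x$ with itself. That pairing is nonsingular and $\Delta_J$ is irreducible, so $h$ is prime to $\Delta_J$. Hence $\Delta_J(z)$ divides $r\bar r$ in $\Q\Gamma$. Since $\Q\Gamma$ is free over $\Q[A]$ on coset representatives, the same is true in $\Q[A]$.
\end{proof}

The Heegaard Floer $d$--invariant is additive, changes sign with orientation, and vanishes on Spin$^c$ structures that extend over a smooth rational homology ball \cite{OS}. Let $\s_0$ denote the spin structure of a $\Z_2$--homology sphere. We need the following consequence of the computation of Cha and Kim, whose notation for $Q$ is $R(U,D)$.

\begin{theorem}[{\cite[Theorem 5.4]{CK}}]\label{thm:CK}
Let $m$ be an odd prime, and let $\hat\beta\in H^2(M_m(Q))$ be Poincar\'e dual to a lift of $\beta$. Then $d(M_m(Q),\s_0+k\hat\beta)\ne0$ for some integer $k$.
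\end{theorem}

\section{Commutators in slice disk complements}\label{sec:key}

Throughout this section $W$ is the exterior of a locally flat slice disk. Let $G=\pi_1W$, let $G'$ be its commutator subgroup, and let $\mu\in G$ be a meridian. Let $W_\infty$ be the infinite cyclic cover, with deck transformation $t$. The following lemma is the point at which the argument fails for $\Z[\frac12]$--homology balls.

\begin{lemma}\label{lem:finite}
Let $\zeta\co G'\to\C^*$ be a character, and suppose that the subring of $\C$ generated by its values admits a homomorphism onto $\Z_2$. Then $H^2(W_\infty;\C_\zeta)$ is finite dimensional.
\end{lemma}

\begin{proof}
Replace $W$ by a homotopy equivalent finite complex. Since $W$ is a $\Z_2$--homology circle, $H_*(W_\infty;\Z_2)$ is finite dimensional \cite{Mil}. Choose a finite subcomplex whose translates cover $W_\infty$, and let $W_n$ be the union of its translates by $t^k$ for $|k|\le n$. The intersection of $W_n$ with the union of the other translates has a bounded number of cells. By the Mayer--Vietoris sequence, $\dim H_2(W_n;\Z_2)$ is bounded independently of $n$.

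The chain complex of $W_n$ twisted by $\zeta^{-1}$ is defined over the given subring, and it reduces to the untwisted complex over $\Z_2$. The rank of a matrix cannot increase under reduction, so
\[
\dim H_2(W_n;\C_{\zeta^{-1}})\le\dim H_2(W_n;\Z_2).
\]
Pass to the direct limit and dualize.
\end{proof}

Project $H_1(W_\infty;\Q)$ onto its $\Delta_T$--primary summand and onto its $(t-2)$--primary summand. Let $A_0$ and $A_1$ be the images of $H_1(W_\infty;\Z)$ under these projections. Both are torsion-free. The group $A_0$ is finitely generated, because $\Delta_T$ is monic with constant term $1$. Set
\[
A=A_0\oplus A_1,\qquad \Gamma=A\rtimes\langle t\rangle,\qquad \Lambda=\Q[A].
\]
We write $z^v\in\Lambda$ for the element given by $v\in A$. The projections define a homomorphism $\pi\co G\to\Gamma$ with $\pi(\mu)=t$. Let $N$ be its kernel.

A \emph{site of type $j$} is the exterior $X\subset\partial W$ of a genus one knot with Alexander polynomial $\Delta_j$, together with a path to the base point. We require that $\pi_1X$ map into $G'$, and that its meridian map under $\pi$ to an element $e\in A_0$ with $\Delta_T(t)e=0$. We call $e$ the \emph{class} of the site. The commutator subgroup $(\pi_1X)'$ maps into $N$. The longitude is $\ell=[x,y]$, where $x,y\in(\pi_1X)'$ are standard generators for a genus one Seifert surface. They give a $\Q$--basis of the rational Alexander module. In particular, $\ell\in[N,N]$.

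A second site, of type $j'$ and class $e'$, is \emph{unrelated} to $X$ if $j'\ne j$, or if no $t^ke'$ is a rational multiple of $e$. This does not depend on the base paths.

\begin{proposition}\label{prop:key}
Let $X$ be a site with longitude $\ell$ and class $e\ne0$. Let $\nu\in G$ satisfy either $\nu\in\mu G'$ or $\pi(\nu)\in A_1\setminus\{0\}$. Then there is a homomorphism $\theta$ from $N$ to a torsion-free nilpotent group of class at most two with the following properties.
\begin{enumerate}
\item $\theta$ is nontrivial on some $G$--conjugate of $[\ell,\nu]$.
\item $\theta$ kills all $G$--conjugates of the longitudes of sites unrelated to $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
\noindent{\bf Step 1.} {\it A character of $A$.}

Choose a basis $e_1,\dots,e_r$ of $A_0$ with $e=me_1$ and $m>0$. No nontrivial power of $t$ is rational in the field $\Q[t]/(\Delta_T)$, so the elements $t^ke_1$ are pairwise non-proportional. Put $A^*=\langle e_2,\dots,e_r\rangle\oplus A_1$, and let $\F$ be the fraction field of $\Q[A^*]$.

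Let $j$ be the type of $X$. Lemma~\ref{lem:roots} provides $\xi\in\overline\Q$, an automorphism $\sigma$ of $\overline\Q$, and $\kappa\ge0$ such that
\begin{equation}\label{eq:xi}
\Delta_j(\xi^m)=0,\qquad \sigma(\xi^m)=\xi^{-m},\qquad (\xi\,\sigma(\xi))^{2^\kappa}=1 .
\end{equation}
Embed the countable domain $\overline\Q[A^*]$ in $\C$ as a $\overline\Q$--algebra. Define $\chi\co A\to\C^*$ by this embedding on $A^*$ and by $\chi(e_1)=\xi$. Note that $\chi(v)$ is algebraic only when $v\in\Z e_1$. Extend $\sigma$ to an automorphism of $\C$ that inverts $\chi(e_2),\dots,\chi(e_r)$ and fixes $\chi(A_1)$ pointwise.

The kernel of $\chi\co\Lambda\to\C$ is the prime ideal $\p$ generated by $g(z^{e_1})$, where $g$ is the minimal polynomial of $\xi$ over $\Q$. It contains $\Delta_j(z^e)$, and $\Lambda_\p$ is a discrete valuation ring containing $\F$. Replacing $\xi$ by $\xi^{-1}$ preserves \eqref{eq:xi} and replaces $\p$ by its conjugate $\bar\p$.

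\smallskip
\noindent{\bf Step 2.} {\it A crossed homomorphism that detects $x$.}

Let $\calh$ be the first homology of $W$ relative to the meridian circle, with coefficients in $\Q\Gamma$. It is a finitely generated torsion $\Q\Gamma$--module, and it contains $H_1(W;\Q\Gamma)$. Lifting loops defines a crossed homomorphism $\delta\co G\to\calh$. By Lemma~\ref{lem:blanchfield}, the annihilator of $\delta(x)$ in $\Lambda$ lies in $\p\cup\bar\p$, and hence in one of these two ideals. Replacing $\xi$ by $\xi^{-1}$ if necessary, we may assume that it lies in $\p$. Then $\delta(x)\ne0$ in the localization $\calh_\p$.

We claim that $\calh_\p$ is finitely generated over $\Lambda_\p$. Each of the finitely many generators $h$ of $\calh$ satisfies a relation $\sum_{i=0}^sf_it^ih=0$, with $f_i\in\Lambda$ and $f_0f_s\ne0$. Therefore
\[
\sum_{i=0}^s(t^kf_it^{-k})\,t^{k+i}h=0\qquad\text{for all }k\in\Z .
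\]
If $t^kf_it^{-k}\in\p$, then $g(z^{t^{-k}e_1})$ divides $f_i$. As $k$ varies, these are pairwise non-associate irreducible elements of the unique factorization domain $\operatorname{Frac}(\Q[A_1])[A_0]$. So for all but finitely many $k$, the first and last coefficients in the displayed relation are units of $\Lambda_\p$. Thus finitely many of the elements $t^kh$ generate all the others, which proves the claim.

By Krull's intersection theorem, $\delta(x)$ is nonzero in $\calh_\p/\p^i\calh_\p$ for some $i$. This quotient is a finite dimensional $\F$--vector space. Tensor it with $\C$ over $\F$, and let $U\cong\C^n$ be the generalized $\xi$--eigenspace of $z^{e_1}$. The roots of $g$ are conjugate over $\F$, so $\delta(x)$ has a nonzero component in $U$. Projecting $\delta$ gives a crossed homomorphism
\[
a\co G'\to U,\qquad a(x)\ne0 .
\]
Each $v\in A$ has $\chi(v)$ as its only eigenvalue on $U$, and $A_1$ acts by scalars. Choose coordinates so that the first coordinate of $a(x)$ is nonzero.

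\smallskip
\noindent{\bf Step 3.} {\it Translates and Galois conjugates.}

For $k\in\Z$, choose an automorphism $\sigma_k$ of $\C$ that fixes $\overline\Q$ and $\chi(A_0)$ pointwise and sends $\chi(t^{-k}v)$ to $\chi(v)$ for all $v\in A_1$. Applying automorphisms coordinatewise, define
\[
a_k(h)=\sigma_k\big(a(\mu^{-k}h\mu^k)\big),\qquad b_k(h)=\sigma(a_k(h)),\qquad h\in G'.
\]
These are crossed homomorphisms into $n$--dimensional $A$--modules $U_k$ and $U_k'$. An element $v\in A_1$ acts on both modules by the scalar $\chi(v)$. An element $v\in A_0$ has the single eigenvalue $\chi(t^{-k}v)$ on $U_k$, and the single eigenvalue $\sigma(\chi(t^{-k}v))$ on $U_k'$. Let $u_k,w_k\co N\to\C$ be the first coordinates of $a_k$ and $b_k$. They are homomorphisms.

Let $X'$ be a site of type $j'$ and class $e'$. On $(\pi_1X')'$, the map $a_k$ induces a homomorphism from the Alexander module to $U_k$ under which the meridian acts as $e'$. It therefore vanishes unless $\chi(t^{-k}e')$ is a root of $\Delta_{j'}$. In that case $t^{-k}e'=m'e_1$ for some $m'$, so the $m$th power of a root of $\Delta_{j'}$ is a power of a root of $\Delta_j$. Lemma~\ref{lem:roots} then gives $j'=j$. Conjugating a site by an element of $\mu^iG'$ multiplies its class by $t^i$. We conclude the following.
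\begin{enumerate}[label=(\roman*)]
\item If $X'$ is unrelated to $X$, then $u_k$ and $w_k$ vanish on every conjugate of $(\pi_1X')'$.
\item The maps $u_k$ and $w_k$ vanish on $h(\pi_1X)'h^{-1}$ unless $h\in\mu^kG'$.
\end{enumerate}

Since $\Delta_j$ has simple roots, $e$ acts on $a((\pi_1X)')$ by the scalar $\xi^m$. Restricted to $\mu^k(\pi_1X)'\mu^{-k}$, the maps $u_k$ and $w_k$ are thus nonzero functionals on the Alexander module, and they are eigenvectors for the meridian. By \eqref{eq:xi} their eigenvalues are $\xi^m$ and $\xi^{-m}$, which are distinct. So they are linearly independent. With $x_k=\mu^kx\mu^{-k}$ and $y_k=\mu^ky\mu^{-k}$, this says that
\begin{equation}\label{eq:omega}
\omega_k:=u_k(x_k)w_k(y_k)-u_k(y_k)w_k(x_k)\ne0 .
\end{equation}

\smallskip
\noindent{\bf Step 4.} {\it The classes $u_k\cup w_k$ span a finite dimensional subspace of $H^2(N;\C)$.}

On $U_k\otimes U_k'$, an element $v\in A_1$ acts by $\chi(v)^2$. By the choice of $\sigma$, the only eigenvalue of an element $v\in A_0$ is a power of $\xi\sigma(\xi)$. So for every $k$, this module is annihilated by the ideal $\mathfrak a\subset\C[A]$ generated by
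\[
z^v-\chi(v)^2\quad(v\in A_1)\qquad\text{and}\qquad (z^{2^\kappa v}-1)^{n^2}\quad(v\in A_0).
\]
The $A$--module $P=\operatorname{Hom}_\C(\C[A]/\mathfrak a,\C)$ is finite dimensional. Any linear functional on a module annihilated by $\mathfrak a$ factors as a module map to $P$ followed by evaluation at $1$. Apply this to $a_k\cup b_k\in H^2(G';U_k\otimes U_k')$ and the product of the first coordinates. It shows that every $u_k\cup w_k$ lies in the image of
\[
H^2(G';P)\to H^2(N;P)\to H^2(N;\C).
\]

Each composition factor of $P$ is a character that has $2$--power order on $A_0$ and equals $\chi^2$ on $A_1$. Its values generate a group ring of $A_1$ over a $2$--power cyclotomic ring, and such a ring maps onto $\Z_2$. By Lemma~\ref{lem:finite}, $H^2(W_\infty;P)$ is finite dimensional. So is its subspace $H^2(G';P)$.

\smallskip
\noindent{\bf Step 5.} {\it The homomorphism $\theta$.}

By Step 4 there is a nontrivial finite relation $\sum_kr_k\,u_k\cup w_k=0$ with $r_k\in\C$. Equivalently, there is a function $f\co N\to\C$ with
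\[
f(hh')=f(h)+f(h')+\sum_kr_ku_k(h)w_k(h').
\]
Let $s$ be the number of indices with $r_k\ne0$. Using just these indices, $\theta=((u_k),(w_k),f)$ is a homomorphism from $N$ to the Heisenberg group $\C^s\times\C^s\times\C$ whose product is given by the same formula. This group is torsion-free and nilpotent of class two. For $h,h'\in N$, the element $\theta([h,h'])$ is central, and we identify it with its last coordinate
\[
\sum_kr_k\big(u_k(h)w_k(h')-u_k(h')w_k(h)\big).
\]
Property (2) now follows from (i).

Let $k$ be the largest index with $r_k\ne0$. Put $\ell_k=\mu^k\ell\mu^{-k}$ and $\nu_k=\mu^k\nu\mu^{-k}$. By (ii) and \eqref{eq:omega}, $\theta(\ell_k)=r_k\omega_k\ne0$.

If $\nu\in\mu G'$, then $\nu_k\ell_k\nu_k^{-1}$ is the conjugate of $\ell$ by an element of $\mu^{k+1}G'$. By (ii) and the choice of $k$, it is killed by $\theta$.

Otherwise $v=\pi(\nu_k)$ is a nonzero element of $A_1$. Conjugation by $\nu_k$ multiplies each $u_i$ and $w_i$ by $\chi(v)$. So $\theta(\nu_k\ell_k\nu_k^{-1})=\chi(v)^2r_k\omega_k$, where $\chi(v)^2\ne1$.

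In both cases $\theta([\ell_k,\nu_k])$ is nontrivial. This proves (1).
\end{proof}

\section{Main proof}\label{sec:main}

\noindent{\bf Proof of Theorems~\ref{thm:main} and~\ref{thm:top}.}
Let $a_j$ be integers, almost all zero but not all zero, with $a_j\in\{0,1\}$ for even $j$. In view of Sections~\ref{sec:easy} and~\ref{sec:balls}, it remains to prove that
\[
\#_j\,a_jL_j\ \text{ is not smoothly slice}\qquad\text{and}\qquad \#_j\,a_jK_j'\ \text{ is not topologically slice.}
\]
Let $K$ be either knot, and suppose that it is slice in the stated category. Let $W$ be the exterior of a slice disk, and use the notation of Section~\ref{sec:key}. Let $K^0$ be obtained from $K$ by omitting all infections by the $J_j$ and their mirror images. As in Section~\ref{sec:balls}, $K^0$ is a sum of copies of $T\cs T$, $\pm Q$, and $\pm Q^r$. The Blanchfield form of $K$ is the orthogonal sum of the forms of these knots.

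\smallskip
\noindent{\bf Step 1.} {\it The exteriors placed along $\eta$ and $\tau\eta$ are sites with nonzero classes. The two sites on one copy of $T$ are unrelated.}

The rational Alexander module of $T$ is the field $\Q[t]/(\Delta_T)$. It is a simple module with a nonsingular Blanchfield form. The kernel of the map from the Alexander module of $K$ to $H_1(W_\infty;\Q)$ is isotropic, so each copy of this field injects. This proves the first claim.

The involution $\tau$ preserves the class of the meridian and reverses the orientation of $S^3$. It therefore acts linearly on the field and changes the sign of the Blanchfield form. So $\tau\eta=u\eta$ with $u\bar u=-1$. If $t^ku$ were a rational number, its square would be $-1$. This proves the second claim.

\smallskip
\noindent{\bf Step 2.} {\it Suppose $K=\#_j\,a_jL_j$. In each summand $\pm K_j$ we have $\pi(\beta)\in A_1\setminus\{0\}$. In each summand $\pm K_j^r$, both $\beta$ and $\tau\beta$ lie in $N$.}

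Reversal inverts $t$. So in a summand $\pm K_j^r$, the classes of $\beta$ and $\tau\beta$ are annihilated by $2t-1$, and they project to zero in $A$.

In a summand $\pm K_j$ we have $(t-2)\beta=0$, so $\pi(\beta)\in A_1$. Suppose that $\pi(\beta)=0$. Then $n\beta=0$ in $H_1(W_\infty;\Z)$ for some $n>0$. Choose a prime $m>\max(n,3)$. Push $\beta$ along the strands it encircles until it is outside $B'$, and let $\tilde\beta$ be a lift of this curve to $M_m(K)$. Its class is annihilated by $2^m-1$. Every prime factor of $2^m-1$ is congruent to $1$ modulo $m$, so $2^m-1$ is prime to $n$. Hence $\tilde\beta$ is null-homologous in the $m$--fold cover of $B^4$ branched over the slice disk.

Attach to this cover the cobordism of Lemma~\ref{lem:cobordism}, which contains $\tilde\beta\times[0,1]$. We obtain a smooth rational homology ball $Z_m$, bounded by $M_m(K^0)$, in which $\tilde\beta$ is null-homologous.

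Since $m$ is a prime greater than $3$, the group $H_1(M_m(K^0))$ has odd order. The Spin$^c$ structures that extend over $Z_m$ form a conjugation invariant coset of the image of $H^2(Z_m)$. Because the order is odd, this coset contains $\s_0$. The image of $H^2(Z_m)$ contains the Poincar\'e dual $\hat\beta$ of $\tilde\beta$. Thus $d(M_m(K^0),\s_0+k\hat\beta)=0$ for all $k$.

Write $K^0=\pm Q\cs K^1$, where $\pm Q$ is the summand containing our curve $\beta$. The knot $K^1$ is smoothly slice, so the same reasoning gives $d(M_m(K^1),\s_0)=0$. By additivity, $d(M_m(Q),\s_0+k\hat\beta)=0$ for all $k$. This contradicts Theorem~\ref{thm:CK}.

\smallskip
\noindent{\bf Step 3.} {\it Let $X(I)\subset\partial W$ be an exterior placed along a copy of $\gamma$ or $\tau\gamma$. Let $\ell$ be the longitude of the corresponding site, and let $\nu\in G$ be the corresponding copy of $\nu$ or $\tau\nu$. Modulo $N_3=[[N,N],N]$, the longitude of $I$ is trivial and its meridian is conjugate to $[\ell,\nu]^{\pm1}$.}

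The group $\pi_1X(I)$ maps into $G'$, so its image in $\Gamma$ is abelian and its longitude lies in $N$. By (b), its meridian is conjugate to $[\ell,\nu]^{\pm1}$ modulo the normal closure of that longitude. Since $\ell\in N$, the meridian lies in $N$, and hence all of $\pi_1X(I)$ maps into $N$. The lower central series of a knot group stabilizes at the commutator subgroup. So the longitude of $I$ lies in $N_3$, and the claim follows.

\smallskip
\noindent{\bf Step 4.} {\it A PTFA quotient of $G$.}

Fix $i$ with $a_i\ne0$. Call the $|a_i|$ copies of $\gamma$ in the summands $\pm K_i$, or $\pm K_i'$, \emph{chosen}. Copies of $\tau\gamma$ are not chosen, nor are curves in the summands $\pm K_i^r$. By Steps 1 and 2, Proposition~\ref{prop:key} applies to the site and the element $\nu$ belonging to each chosen curve.

Let $N^*$ be the intersection of all $G$--conjugates of the kernels of the resulting homomorphisms $\theta$, and put $\Pi=G/N^*$. Then $N_3\subset N^*$, and $N/N^*$ is torsion-free and nilpotent of class at most two. Its center and its quotient by the center are torsion-free abelian. Since $G/N$ embeds in $\Gamma$, the group $\Pi$ is PTFA.

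By Step 3, the longitude of every infecting knot $I$ dies in $\Pi$. By Proposition~\ref{prop:key}(1), the meridian of $I$ survives at each chosen curve. At every other copy of $\gamma$ or $\tau\gamma$ used in an infection, the meridian dies. There are three cases.
\begin{itemize}[leftmargin=1.5em]
\item The curve lies in a summand of index $j\ne i$. Its site is unrelated to all the chosen sites, so $\ell\in N^*$.
\item The curve is $\tau\gamma$ in $K_i$ or $K_i'$. Then $i$ is even and $a_i=1$, so there is just one chosen site. By Step 1 the two sites are unrelated, and again $\ell\in N^*$.
\item The curve lies in a summand $\pm K_i^r$. Then $\nu\in N$ by Step 2. Since $\ell\in[N,N]$, we have $[\ell,\nu]\in N_3$.
\end{itemize}

\smallskip
\noindent{\bf Step 5.} {\it The contradiction.}

Put $c=\sum_j|a_j|c_j>0$. The knot $K$ is obtained by the infections along the curves $\gamma$ and $\tau\gamma$ from a sum $S$ of copies of the knots $\pm S_j$ and $\pm S_j^r$. The crossing number of $S$ is at most $2c$. The chosen curves all carry $I_i$ if $a_i>0$, and they all carry its mirror image if $a_i<0$. Applying ($\rho$1), ($\rho$2), and ($\rho$3) to $\pi_1Y(K)\to\Pi$ gives
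\[
\tfrac43\,|a_i|\,n_i\le 2\cdot10^8\,c .
\]
By the definition of $n_i$, this says that $|a_i|c_i\le\frac34\,2^{-i}c$. The inequality holds for every $i$ with $a_i\ne0$. Summing over these $i$ gives $c\le\frac34c$, which is impossible. \qed

\appendix

\section{Roots of $\Delta_j$}\label{app}

\begin{lemma}\label{lem:roots}
The polynomial $\Delta_j$ is irreducible over $\Q$, with roots $\lambda_j>1$ and $\lambda_j^{-1}$. Moreover, the following hold.
\begin{enumerate}
\item If $j\ne j'$ and $\lambda_j^a=\lambda_{j'}^b$ for integers $a$ and $b$, then $a=b=0$.
\item For each $m>0$ there are $\xi\in\overline\Q$, an automorphism $\sigma$ of $\overline\Q$, and $\kappa\ge0$ such that $\xi^m=\lambda_j$, $\sigma(\lambda_j)=\lambda_j^{-1}$, and $(\xi\sigma(\xi))^{2^\kappa}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The discriminant $4p_j^2+1$ is positive and is not a square. We have $\lambda_j+\lambda_j^{-1}=2+p_j^{-2}$. So a valuation of $\overline\Q$ over a prime $p$ is nonzero on $\lambda_j$ exactly when $p=p_j$. This proves (1).

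For (2), write $m=2^\kappa m_0$ with $m_0$ odd. The Galois group of $\Delta_j(z^{m_0})$ contains an element that interchanges $\lambda_j$ and $\lambda_j^{-1}$. Passing to an odd power, we obtain such an element $\sigma$ whose order is a power of $2$. The map $w\mapsto\sigma(w)^{-1}$ permutes the $m_0$ solutions of $w^{m_0}=\lambda_j$, and its order is a power of $2$. Since $m_0$ is odd, it has a fixed point $w$. Extend $\sigma$ to $\overline\Q$ and choose $\xi$ with $\xi^{2^\kappa}=w$. Then $\xi^m=\lambda_j$ and $(\xi\sigma(\xi))^{2^\kappa}=w\sigma(w)=1$.
\end{proof}

\end{document}
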